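# The Ahlswede–Cai–Zhang conjecture holds for every intersection size

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathcal A,\mathcal B$ be families of subsets of an $n$-element set with $|A\cap B|=\ell$ for all $A\in\mathcal A$ and $B\in\mathcal B$. Ahlswede, Cai and Zhang conjectured in 1989 that $|\mathcal A||\mathcal B|\le\binom{2\ell}{\ell}2^{n-2\ell}$. This was known for $\ell\le2$ and for sufficiently large $\ell$. We prove it for all $\ell$ and $n$. We also determine all pairs attaining the bound, and prove a stability theorem whose constant is independent of $\ell$ and $n$.

## 1. Introduction

A pair of families $\mathcal A,\mathcal B\subseteq2^{[n]}$ is **$\ell$-cross-intersecting** if $|A\cap B|=\ell$ for all $A\in\mathcal A$ and $B\in\mathcal B$. Let $P_\ell(n)$ be the maximum of $|\mathcal A||\mathcal B|$ over such pairs.

For $n\ge2\ell$, take $\mathcal A=\{[2\ell]\}$ and let $\mathcal B$ consist of all sets with exactly $\ell$ points in $[2\ell]$. This gives $P_\ell(n)\ge\binom{2\ell}{\ell}2^{n-2\ell}$. In their work on communication complexity, Ahlswede, Cai and Zhang [1] conjectured that this construction is optimal.

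**Previous results.**

- Frankl and Rödl [4] proved $P_0(n)\le2^n$, and $P_\ell(n)\le2^{n-1}$ for $\ell\ge1$; see also [1]. This settles $\ell=0,1$.
- Keevash and Sudakov [5] settled $\ell=2$.
- Alon and Lubetzky [2] proved the conjecture for all $\ell\ge\ell_0$, where $\ell_0$ is an unspecified constant, and found the extremal pairs in that range. This also answered a question of Sgall [7].

To my knowledge, the cases $3\le\ell<\ell_0$ have remained open. We settle them by an argument that covers all $\ell$ at once and does not use the results above.

**Theorem 1.** For all integers $n\ge\ell\ge0$,
$$
P_\ell(n)=\begin{cases}\binom{2\ell}{\ell}2^{n-2\ell}&\text{if } n\ge2\ell,\\[4pt] \binom n\ell&\text{if } n\le2\ell.\end{cases}
$$

To describe the extremal pairs, let $\ell\ge1$. Partition the ground set into $\kappa\ge\ell$ **blocks** $D_1,\dots,D_\kappa$, each of size 1 or 2, and two possibly empty **free sets** $F,F'$.

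- The **slice family** consists of all unions of exactly $\ell$ blocks and a subset of $F$.
- The **transversal family** consists of all sets formed by one point from each block and a subset of $F'$.

These two families, in either order, form a **standard pair**. It is $\ell$-cross-intersecting, and the product of its sizes is $\binom\kappa\ell2^{n-\kappa}$. This construction is from [2].

**Theorem 2.** Let $\ell\ge1$, and let $(\mathcal A,\mathcal B)$ be an $\ell$-cross-intersecting pair on $[n]$ with
$$|\mathcal A||\mathcal B|>0.99\binom{2\ell}{\ell}2^{n-2\ell}.$$
Then $\mathcal A\subseteq\mathcal A^*$ and $\mathcal B\subseteq\mathcal B^*$ for some standard pair $(\mathcal A^*,\mathcal B^*)$. In particular, the pairs with $|\mathcal A||\mathcal B|=\binom{2\ell}{\ell}2^{n-2\ell}$ are exactly the standard pairs with $\kappa\in\{2\ell-1,2\ell\}$.

Theorem 2 extends the classification in [2] to every $\ell\ge1$. Its stability assertion strengthens the main theorem of [2] for large $\ell$ as well.

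**Method and credit.** In outline, our argument resembles the strategy that Sudakov and Vieira [8] used for eventown and oddtown problems. One passes to the linear span, counts dimensions by orthogonality, and uses the fact that a $d$-dimensional space contains at most $2^d$ zero-one vectors (Odlyzko [6]). One then shows that a departure from a block structure costs a constant factor.

Here the loss is measured by the Littlewood–Offord inequality. Its use for this problem, and the greedy selection in Step 2 of Section 3, come from Alon and Lubetzky [2]. The one-point restrictions in Lemma 6 are of the kind used in [4, 5, 7].

The new step is to encode both families in a single connected graph. A spanning tree of this graph bounds the number of variables missed by the greedy selection, and it supplies a useful constraint for each of them. The resulting bound, Proposition 5, has no asymptotic error terms.

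We identify sets with their characteristic vectors. All linear algebra is over $\mathbb R$.

## 2. Anti-concentration estimates

Put
$$
c_j=\binom{2j}{j}4^{-j},\qquad p(m)=\binom m{\lfloor m/2\rfloor}2^{-m}=c_{\lceil m/2\rceil},\qquad q(k)=2p(k+1),\qquad \varphi(t)=\frac{2+2^{-t}}3 .
$$
The conjectured bound is $c_\ell2^n$. The ratio $c_{j+1}/c_j=(2j+1)/(2j+2)$ is less than 1 and increases with $j$. From this formula we obtain the following facts.

- The function $p(m)$ is nonincreasing, while $m\,p(m)$ and $j\,c_j^2$ are nondecreasing.
- The function $R(a,b)=c_{a+b}/(c_ac_b)$ increases in each of $a,b\ge1$. Moreover, $R(1,1)=3/2$ and $R(2,3)=R(3,2)=21/10$.

**Lemma 3.**

(a) If $h,k\ge1$, then $p(h)p(k)\le\frac23p(h+k)$.

(b) If $h\ge3$, $k\ge2$ and $(h,k)\ne(4,3)$, then $p(h)q(k)\le\frac{20}{21}p(h+k)$. In the remaining case, $p(4)q(3)=\frac{36}{35}p(7)$.

(c) If $m\ge5$ and $1\le t\le m$, then $p(m)\varphi(t)\le\frac{20}{21}p(m+t)$.

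*Proof.* (a) Let $a=\lceil h/2\rceil$ and $b=\lceil k/2\rceil$. Then $c_ac_b\le\frac23c_{a+b}\le\frac23p(h+k)$.

(b) Let $a=\lceil h/2\rceil\ge2$ and $b=\lceil(k+1)/2\rceil\ge2$. If $(a,b)\ne(2,2)$, then $R(a,b)\ge21/10$, so
$$p(h)q(k)=2c_ac_b\le\tfrac{20}{21}c_{a+b}\le\tfrac{20}{21}p(h+k).$$
Otherwise $h\in\{3,4\}$ and $k\in\{2,3\}$, and $p(h)q(k)=9/32$. The assertions follow from $p(5)=p(6)=10/32$ and $p(7)=35/128$.

(c) Let $a=\lceil m/2\rceil\ge3$. For every $s\ge0$ we have $p(m+2s)/p(m)=c_{a+s}/c_a\ge c_{3+s}/c_3$. Also $p(m+t)\ge c_{2a}\ge c_a/\sqrt2$, since $t\le m$ and $jc_j^2$ is nondecreasing. This gives the following bounds.

| $t$ | $1,2$ | $3,4$ | $5,6$ | $\ge7$ |
|---|---|---|---|---|
| upper bound on $\varphi(t)$ | $5/6$ | $17/24$ | $65/96$ | $0.67$ |
| lower bound on $p(m+t)/p(m)$ | $7/8$ | $63/80$ | $231/320$ | $1/\sqrt2$ |

In each column, the upper entry is at most $20/21$ times the lower one. ∎

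The only external result we use is Erdős's form of the Littlewood–Offord inequality [3]. It states that if $\xi$ is uniform in $\{0,1\}^k$ and $f$ is a real linear form with all $k$ coefficients nonzero, then
$$\Pr(f(\xi)=\sigma)\le p(k)\quad\text{for every }\sigma\in\mathbb R.\tag{1}$$

**Lemma 4.** Let $\xi$ and $f$ be as in (1). Let $g$ be a linear form, let $\sigma,\sigma'\in\mathbb R$, and let $T\subset\mathbb R$ have two elements.

(a) If $g$ is not a scalar multiple of $f$, then $\Pr(f=\sigma,\ g=\sigma')\le\frac23p(k)$.

(b) We have $\Pr(f\in T)\le q(k)$. If $g\ne0$, then $\Pr(f\in T,\ g=\sigma')\le\frac23q(k)$.

*Proof.* (a) Subtract a multiple of the first equation from the second to cancel one coefficient. We may then assume that $g$ involves exactly $h$ variables, where $1\le h<k$. Reveal these variables first and the others afterwards. By (1), the probability is at most $p(h)p(k-h)$. Now apply Lemma 3(a).

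(b) Write $T=\{\tau_0,\tau_1\}$, and let $\eta$ be a further independent uniform bit. The form $\tilde f=f-(\tau_1-\tau_0)\eta$ has $k+1$ nonzero coefficients. For every event $E$ determined by $\xi$,
$$\Pr(f\in T,\ E)=2\Pr(\tilde f=\tau_0,\ E).$$
The first assertion follows from (1). The second follows from (a), because a nonzero form that does not involve $\eta$ is not a multiple of $\tilde f$. ∎

## 3. Reduced pairs

Call a pair $(\mathcal A,\mathcal B)$ **full** if every point of $[n]$ lies in a member of $\mathcal A$ and in a member of $\mathcal B$. Two distinct points are **complementary** in a family if every member contains exactly one of them. A pair is **reduced** if it is full and neither family has complementary points.

**Proposition 5.** Let $\ell\ge1$, and let $(\mathcal A,\mathcal B)$ be a reduced $\ell$-cross-intersecting pair on $[n]$ with $|\mathcal A|,|\mathcal B|\ge2$. Then either
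$$|\mathcal A||\mathcal B|\le\frac{48}{49}\binom n{\lfloor n/2\rfloor},$$
or $n=7$ and $|\mathcal A|=|\mathcal B|=6$.

*Proof.* We use the absence of complementary points through the following observation.

> $(*)$ Let $u\ne v$ be points and let $\mu,\nu$ be nonzero reals. If all members $x$ of one of the two families satisfy $x_v=\mu x_u+\nu$, then $x_u$ is constant on that family.

Indeed, suppose both values of $x_u$ occur. The value $x_u=0$ forces $x_v=\nu=1$. The value $x_u=1$ then forces $x_v\ne1$, so $x_v=0$. Thus $u$ and $v$ are complementary, a contradiction.

**Step 1: one graph for both families.** Choose $I\subseteq[n]$ so that the coordinate projection $\operatorname{span}\mathcal A\to\mathbb R^I$ is an isomorphism, and put $J=[n]\setminus I$. We call $I$ and $J$ the two *sides*. There is a $J\times I$ matrix $M$ with $a_J=Ma_I$ for all $a\in\mathcal A$. Therefore
$$\ell=a\cdot b=a_I\cdot(b_I+M^{\mathsf T}b_J)\qquad(a\in\mathcal A,\ b\in\mathcal B).$$
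The vectors $a_I$ span $\mathbb R^I$, so $w=b_I+M^{\mathsf T}b_J$ does not depend on $b$. Thus
$$w\cdot a_I=\ell,\qquad a_J=Ma_I,\qquad b_I=w-M^{\mathsf T}b_J.\tag{2}$$
In particular, $w\ne0$. The sets $Z_I=\{a_I:a\in\mathcal A\}$ and $Z_J=\{b_J:b\in\mathcal B\}$ have sizes $|\mathcal A|$ and $|\mathcal B|$.

For each $v\in\{0\}\cup[n]$, define a linear form $f_v$ in the variables $z_1,\dots,z_n$ and a target set $T_v$:
$$
\begin{aligned}
f_0&=\sum_{i\in I}w_iz_i,& T_0&=\{\ell\};\\
f_j&=\sum_{i\in I}M_{ji}z_i,& T_j&=\{0,1\}&&(j\in J);\\
f_i&=\sum_{j\in J}M_{ji}z_j,& T_i&=\{w_i,w_i-1\}&&(i\in I).
\end{aligned}
$$
By (2), every $z\in Z_I\times Z_J$ satisfies $f_v(z)\in T_v$ for all $v$.

Let $G$ be the bipartite graph with classes $I$ and $J\cup\{0\}$, in which $ij$ is an edge when $M_{ji}\ne0$, and $i0$ is an edge when $w_i\ne0$. The variables occurring in $f_v$ are exactly those indexed by the neighbours of $v$ in $[n]$.

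The graph $G$ is connected. Indeed, suppose a component has vertex set $S$ with $0\notin S$. Then, for all $a\in\mathcal A$ and $b\in\mathcal B$,
$$\sum_{v\in S}a_vb_v=\sum_{i\in S\cap I}a_i\Big(b_i+\sum_{j\in J}M_{ji}b_j\Big)=\sum_{i\in S\cap I}a_iw_i=0.$$
This contradicts fullness.

**Step 2: groups and leftover variables.** Let $v_0=0$, and let $X_0$ be its set of neighbours, which is nonempty. Given $X_0,\dots,X_{s-1}$, look for a vertex $v_s$ with at least two neighbours in $[n]\setminus(X_0\cup\dots\cup X_{s-1})$. If there is one, let $X_s$ be the set of all these neighbours. Otherwise stop.

Call the sets $X_s$ *groups*. Each group lies in one side. The form $f_{v_s}$ involves every variable of $X_s$, and its other variables lie in earlier groups on the same side.

Let $X$ be the union of the groups, and put
$$m=|X|,\qquad Y=[n]\setminus X,\qquad t_K=|Y\cap K|\quad(K\in\{I,J\}).$$
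Every vertex has at most one neighbour in $Y$, and $0$ has none.

Fix a spanning tree of $G$ rooted at $0$, and write $v^+$ for the parent of $v$. By the preceding sentence,
$$y^+\ne0\ \text{ and }\ y^{++}\notin Y\ \text{ for all }y\in Y,\qquad y\mapsto y^+\text{ is injective on }Y.\tag{3}$$

We claim that
$$t_I\le m\quad\text{and}\quad t_J\le m.\tag{4}$$
Send $y\in Y\cap K$ to $y^+$ if $y^+\in X$, and to $y^{++}$ if $y^+\in Y$. In the second case, (3) applied to $y$ and to $y^+$ shows that $y^{++}\in X$. Each of the two rules is injective by (3), and their images lie on different sides. This gives an injection $Y\cap K\to X$ and proves (4).

**Step 3: counting on one side.** Give $X_0$ the weight $p(|X_0|)$, and give every other group $X_s$ the weight $q(|X_s|)$. Fix a side $K$, and let $\Pi_K$ be the product of the weights of the groups in $K$. We prove that
$$|Z_K|\le2^{|K|}\,\Pi_K\,\varphi(t_K).\tag{5}$$

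Choose the variables indexed by $X\cap K$ as independent uniform bits. Let $E$ be the event that $f_{v_s}\in T_{v_s}$ for every group $X_s\subseteq K$. Revealing the groups in order and applying (1) and Lemma 4(b) gives
$$\Pr(E)\le\Pi_K.\tag{6}$$

Let $g$ be a linear form in these variables that is not a scalar multiple of $f_0$. In particular, $g\ne0$. Then, for every real $\sigma$,
$$\Pr(E,\ g=\sigma)\le\tfrac23\Pi_K.\tag{7}$$
To see this, let $X_s$ be the last group on which $g$ depends. Reveal the groups in order, and impose the extra equation $g=\sigma$ when $X_s$ is revealed. The bound for that group improves by a factor $2/3$. This follows from Lemma 4(a) if $s=0$, and from Lemma 4(b) if $s>0$.

Now let $y\in Y\cap K$ and $v=y^+$. Since $y$ is the only neighbour of $v$ in $Y$, we can write
$$f_v=\mu z_y+g_y,$$
where $\mu\ne0$ and $g_y$ involves only variables in $X\cap K$. Call $y$ *frozen* if $g_y$ is a scalar multiple of $f_0$, possibly zero.

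If $y$ is frozen, then $z_y$ is constant on $Z_K$. There are two cases.

- Suppose $K=I$. Then $v\in J$, so $y^{++}\in I\cap X$ by (3), and hence $g_y\ne0$. Thus $g_y=\lambda f_0$ with $\lambda\ne0$. By (2), $a_v=\mu a_y+\lambda\ell$ on $\mathcal A$, and $(*)$ applies.
- Suppose $K=J$. Then $g_y=0$, because $f_0$ involves only variables in $I$. Hence $y^{++}\notin X$, so $y^{++}=0$ by (3). This means that $w_v\ne0$. By (2), $b_v=-\mu b_y+w_v$ on $\mathcal B$, and $(*)$ applies.

For frozen $y$, let $H_y$ be the empty event. For other $y$, let $H_y$ be the event $\{g_y,g_y+\mu\}=T_v$. This event determines the value of $g_y$. By (7), in both cases
$$\Pr(E\cap H_y)\le\tfrac23\Pi_K.\tag{8}$$

An assignment to $X\cap K$ can extend to a member of $Z_K$ only if $E$ holds. Among its extensions, $z_y$ can take both values only if $H_y$ holds. Let $d$ be the number of events $H_y$ that occur, and write $t=t_K$. Then
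$$|Z_K|\,2^{-|K|}\le\mathbb E\big[\mathbf 1_E\,2^{d-t}\big].$$
If $t=0$, this and (6) give (5). If $t>0$, convexity on $0\le d\le t$ gives
$$2^{d-t}\le2^{-t}+(1-2^{-t})\frac dt.$$
By (6) and (8), the expectation is at most $\Pi_K\big(2^{-t}+\frac23(1-2^{-t})\big)=\Pi_K\varphi(t)$. This proves (5).

**Step 4: combining the sides.** Each side contains a group of size at least 2. If $J$ did not, it would contain no group, so all its points would be frozen and $|\mathcal B|=1$. If $I$ did not, its only group would be a singleton $X_0$. The corresponding variable would be fixed by $f_0=\ell$, all other points of $I$ would be frozen, and $|\mathcal A|=1$.

Also $|X_0|\ne2$. Otherwise $(*)$, applied to the equation $w\cdot a_I=\ell$, would make both coordinates in $X_0$ constant on $\mathcal A$. This is impossible because $Z_I$ spans $\mathbb R^I$.

If $|X_0|=1$, combine its weight with that of another group in $I$, using $p(1)q(k)=p(k+1)$. In all cases we can therefore write
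$$\Pi_I\Pi_J=p(h)\,q(k_1)\cdots q(k_r),$$
where $h\ge3$, $r\ge1$, all $k_s\ge2$, and $h+k_1+\dots+k_r=m\ge5$. By (5),
$$|\mathcal A||\mathcal B|\,2^{-n}\le p(h)\,q(k_1)\cdots q(k_r)\,\varphi(t_I)\,\varphi(t_J).$$

Discard any factor $\varphi(0)=1$. Absorb the remaining factors into $p$ from left to right, using Lemma 3(b) and then Lemma 3(c). The hypothesis of Lemma 3(c) holds by (4). We end with $p(m+t_I+t_J)=p(n)$.

Each absorption contributes a factor of at most $20/21$, with one possible exception. The first absorption contributes $36/35$ if $(h,k_1)=(4,3)$. Since
$$\frac{36}{35}\cdot\frac{20}{21}=\frac{48}{49},$$
the required inequality follows unless the exceptional absorption is the only one.

In that case $Y=\varnothing$, $|I|=4$, $|J|=3$ and $n=7$. By (5), $|\mathcal A|\le16\,p(4)=6$ and $|\mathcal B|\le8\,q(3)=6$. Either both sizes equal 6, or their product is at most $30<\frac{48}{49}\binom73$. ∎

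## 4. Proof of Theorem 1

For nonempty families $\mathcal A,\mathcal B$, let $\alpha_i$ and $\beta_i$ be the proportions of their members that contain $i$. Note that $P_\ell(n)=0$ when $n<\ell$.

**Lemma 6.** Let $\ell\ge1$, and let $(\mathcal A,\mathcal B)$ be an $\ell$-cross-intersecting pair of nonempty families on $[n]$.

(a) If $\alpha_i\le\frac12$ or $\beta_i\le\frac12$ for some $i$, then $|\mathcal A||\mathcal B|\le2P_\ell(n-1)$.

(b) We have $|\mathcal A||\mathcal B|\le\frac n\ell P_{\ell-1}(n-1)$.

*Proof.* (a) By symmetry, assume $\beta_i\le\frac12$. Put
$$\mathcal A'=\{a\setminus\{i\}:a\in\mathcal A\},\qquad\mathcal B_0=\{b\in\mathcal B:i\notin b\}.$$
This pair is $\ell$-cross-intersecting on $n-1$ points. If $\beta_i=0$, then $\mathcal B_0=\mathcal B$ and $|\mathcal A'|\ge|\mathcal A|/2$.

If $\beta_i>0$, no two members of $\mathcal A$ differ only at $i$. Otherwise they would have different intersection sizes with a member of $\mathcal B$ containing $i$. So $|\mathcal A'|=|\mathcal A|$, while $|\mathcal B_0|\ge|\mathcal B|/2$.

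(b) Keep only the members of both families that contain $i$, and delete $i$ from them. This shows that $\alpha_i\beta_i|\mathcal A||\mathcal B|\le P_{\ell-1}(n-1)$. Sum over $i$ and use $\sum_i\alpha_i\beta_i=\ell$. ∎

We first prove that
$$P_\ell(n)\le c_\ell2^n\qquad\text{for all }\ell,n\ge0.\tag{9}$$
For $\ell=0$, the two families have disjoint unions, and (9) is immediate. Suppose $(\mathcal A,\mathcal B)$ violates (9), with $n$ as small as possible over all $\ell$. Then $n\ge\ell\ge1$.

By Lemma 6(a) and minimality, all $\alpha_i$ and $\beta_i$ exceed $1/2$. The proportions of two complementary points sum to 1, so the pair is reduced.

By Lemma 6(b) and minimality,
$$|\mathcal A||\mathcal B|\le\frac n\ell\,c_{\ell-1}2^{n-1}=\frac n{2\ell-1}\,c_\ell2^n.\tag{10}$$
Hence $n\ge2\ell$, and so
$$|\mathcal A||\mathcal B|>c_\ell2^n\ge p(n)2^n=\binom n{\lfloor n/2\rfloor}.$$

If one family has a single member, fullness makes that member $[n]$. The other family then has at most $\binom n\ell$ members, a contradiction. So Proposition 5 applies, and it forces $n=7$ and $|\mathcal A||\mathcal B|=36$. But then $\ell\le3$, so $c_\ell2^7\ge40$, again a contradiction. This proves (9). Together with the construction in the introduction, it proves Theorem 1 for $n\ge2\ell$.

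For $\ell\le n\le2\ell$, use induction on $\ell$. The case $n=2\ell$ has just been proved. If $n<2\ell$, then $\ell-1\le n-1\le2(\ell-1)$, and Lemma 6(b) gives
$$P_\ell(n)\le\frac n\ell\binom{n-1}{\ell-1}=\binom n\ell.$$
The families $\{[n]\}$ and $\binom{[n]}\ell$ attain this bound. ∎

## 5. Stability: proof of Theorem 2

Fix $\ell\ge1$ and put $\gamma=0.99$. For $\kappa\ge\ell$, let $\rho_\kappa=\binom\kappa\ell2^{-\kappa}/c_\ell$. A standard pair on $[n]$ with $\kappa$ blocks has product $\rho_\kappa c_\ell2^n$. Since
$$\frac{\rho_{\kappa+1}}{\rho_\kappa}=\frac{\kappa+1}{2(\kappa+1-\ell)},$$
we have $\rho_\kappa\le1$, with equality exactly for $\kappa\in\{2\ell-1,2\ell\}$. So the second assertion of Theorem 2 follows from the first.

Suppose $\rho_\kappa>\gamma$. Then $\rho_\kappa/\rho_{\kappa+1}>\gamma$, and also $\rho_\kappa/\rho_{\kappa-1}>\gamma$ if $\kappa>\ell$. It follows that
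$$0.49\,\kappa<\ell<0.505\,(\kappa+1).\tag{11}$$
Consequently, either $(\ell,\kappa)\in\{(1,1),(1,2),(2,3)\}$, or $\ell\ge2$ and $\kappa\ge4$. Moreover, $\ell/\kappa\le2/3$ unless $\kappa=1$.

**Lemma 7.** Suppose $\rho_\kappa>\gamma$. Let $u$ be uniform among the vectors in $\{0,1\}^\kappa$ with exactly $\ell$ ones. Let $\eta_1,\dots,\eta_e$ be uniform bits, independent of each other and of $u$, where $e\ge0$. Let $\omega\in\mathbb Z^\kappa$ have $\omega_1=1$, and suppose
$$\Pr\big(\omega\cdot u-\eta_1-\dots-\eta_e\in\{0,1\}\big)>\gamma.$$
Then at least one of the following holds:

(i) $\omega=(1,0,\dots,0)$ and $e=0$;

(ii) $\ell=1$, $\omega=(1,\dots,1)$ and $e\le1$.

*Proof.* Put $W=\omega\cdot u$. If $e\ge2$, conditioning on everything except $\eta_1,\eta_2$ bounds the probability by $3/4$. So $e\le1$. If $e=1$, the probability is at most $\frac12+\frac12\Pr(W=1)$, and hence $\Pr(W=1)>0.98$. For both values of $e$ we therefore have
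$$\Pr(W\notin\{0,1\})<0.02.\tag{12}$$

Suppose first that $\kappa\le3$. There are at most three choices of $u$, so $W\in\{0,1\}$ always. If $\ell=1$, then $\omega$ is $(1)$, $(1,0)$ or $(1,1)$. If $(\ell,\kappa)=(2,3)$, then $\omega_2,\omega_3\le0\le\omega_2+\omega_3$, so $\omega=(1,0,0)$.

Now suppose $\kappa\ge4$, so that $\ell\ge2$. On any four coordinates, each of the six patterns with two ones has probability
$$\frac\ell\kappa\cdot\frac{\kappa-\ell}{\kappa-1}\cdot\frac{\ell-1}{\kappa-2}\cdot\frac{\kappa-\ell-1}{\kappa-3}\ge\Big(\frac25\Big)^4>0.02,$$
because (11) makes each factor at least $2/5$.

Let $x_1\le x_2\le x_3\le x_4$ be the entries of $\omega$ on these coordinates. If no three of them are equal, then $x_1+x_2<x_2+x_3<x_3+x_4$. For each choice of the other coordinates, at least one of the six patterns then gives $W\notin\{0,1\}$. This contradicts (12).

So among any four entries of $\omega$, three are equal. Hence there are an index $k$ and an integer $h$ such that all entries other than $\omega_k$ equal $h$. With probability at least $1/3$ we have $u_k=0$, and then $W=h\ell$. Since $\ell\ge2$, (12) forces $h=0$. Thus $\omega=(1,0,\dots,0)$.

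Finally, if $\omega=(1,0,\dots,0)$ and $\kappa\ge2$, then $\Pr(W=1)=\ell/\kappa\le2/3$, so $e=0$. ∎

We now prove the first assertion of Theorem 2 by induction on $n$. It is vacuous for $n<\ell$. Assume $|\mathcal A||\mathcal B|>\gamma c_\ell2^n$.

**Case 1: the pair is not full.** By symmetry, suppose no member of $\mathcal B$ contains the point $v$. Deleting $v$ from the members of $\mathcal A$ reduces the product by a factor of at most 2. By induction, the resulting pair lies in a standard pair on $[n]\setminus\{v\}$. Add $v$ to the free set of the family on the side of $\mathcal A$.

**Case 2: the pair is reduced.** If one family has a single member, that member is $[n]$. The pair then lies in a standard pair with $n$ singleton blocks. Suppose instead that both families have at least two members.

Inequality (10) holds by Lemma 6(b) and (9), so $n>\gamma(2\ell-1)$. This implies $p(n)\le c_\ell/\gamma$. Indeed, that is clear if $n\ge2\ell-1$, and otherwise it follows from $n\,p(n)\le(2\ell-1)\,p(2\ell-1)=(2\ell-1)c_\ell$.

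Since $48/49<\gamma^2$, the first alternative of Proposition 5 is impossible. Thus $n=7$ and $|\mathcal A||\mathcal B|=36$, and $n>\gamma(2\ell-1)$ gives $\ell\le4$. For $\ell=4$ this contradicts (9), as $c_42^7=35$. For $\ell\le3$ it contradicts our assumption, as $\gamma c_\ell2^7\ge39.6$.

**Case 3: the pair is full but not reduced.** By symmetry, let $i,j$ be complementary in $\mathcal B$, with $0<\beta_j\le1/2$. Let $\mathcal B_0$ and $\mathcal B_1$ consist of the members of $\mathcal B$ that avoid and contain $j$, respectively. Put $\mathcal A'=\{a\setminus\{j\}:a\in\mathcal A\}$. As in Lemma 6(a),
$$|\mathcal A'||\mathcal B_0|=(1-\beta_j)|\mathcal A||\mathcal B|>\gamma c_\ell2^{n-1}.$$
By (9), the left side is at most $c_\ell2^{n-1}$. Hence $1-\beta_j<1/(2\gamma)$, and so $\beta_j>0.49$.

By induction, $\mathcal A'\subseteq\mathcal A^*$ and $\mathcal B_0\subseteq\mathcal B^*$ for a standard pair on $[n]\setminus\{j\}$, with $\kappa$ blocks, say. The three numbers
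$$\rho_\kappa,\qquad|\mathcal A'|/|\mathcal A^*|,\qquad|\mathcal B_0|/|\mathcal B^*|$$
are at most 1, and their product exceeds $\gamma$. So each exceeds $\gamma$.

Every member of $\mathcal B_0$ contains $i$, so more than a $\gamma$ proportion of $\mathcal B^*$ contains $i$. If $\mathcal B^*$ is the slice family, this forces $\kappa=\ell=1$. In that case, splitting the unique block into singletons describes the same pair with the slice and transversal roles exchanged.

We may therefore assume that $\mathcal A^*$ is the slice family and $\mathcal B^*$ is the transversal family. Then $\{i\}$ must be a block, say $D_1$. By fullness, $F'=\varnothing$.

For $a\in\mathcal A^*$, let $u_k(a)$ be the indicator that $D_k\subseteq a$. For $b\in\mathcal B_1$, put $\omega_k(b)=1-|b\cap D_k|$, and define a function on $\mathcal A^*$ by
$$\Phi_b(a)=\sum_{k=1}^\kappa\omega_k(b)\,u_k(a)-\sum_{x\in b\cap F}a_x.$$
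We have $\omega_1(b)=1$, since $i\notin b$. The identities $a\cdot b=\ell$ and $\sum_ku_k=\ell$ give
$$a_j=\Phi_b(a\setminus\{j\})\qquad(a\in\mathcal A,\ b\in\mathcal B_1).\tag{13}$$
Thus $\Phi_b$ takes values in $\{0,1\}$ on more than a $\gamma$ proportion of $\mathcal A^*$. Lemma 7 applies to each $b\in\mathcal B_1$, with $e=|b\cap F|$.

Suppose (i) holds for every $b\in\mathcal B_1$. Then $a_j=a_i$ on $\mathcal A$, by (13). Also, every member of $\mathcal B_1$ avoids $F$ and meets each of $D_2,\dots,D_\kappa$ exactly once. Replacing $D_1$ by $\{i,j\}$ gives a standard pair containing $(\mathcal A,\mathcal B)$.

Otherwise $\ell=1$, $\kappa\le2$, and some $b^*\in\mathcal B_1$ satisfies (ii). This set avoids all the blocks and has at most two points. Every $\Phi_b$ is one of the functions $u_1$, $1$, or $1-a_x$ with $x\in F$. Any two of these are either identical on $\mathcal A^*$ or differ on half of it. By (13), all the $\Phi_b$ agree on $\mathcal A'$, so they are identical on $\mathcal A^*$.

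Evaluating $\Phi_b$ at the sets $D_k$ and $D_k\cup\{x\}$, for $x\in F$, recovers $\omega(b)$ and $b\cap F$. Hence $\mathcal B_1=\{b^*\}$. Since $\beta_j>0.49$, it follows that $|\mathcal B|=2$. Thus $|\mathcal B_0|=1$, and so $|\mathcal B^*|=1$.

All blocks are therefore singletons, and the member of $\mathcal B_0$ is their union $b^\circ$, of size $\kappa\le2$. The sets $b^\circ$ and $b^*$ are disjoint, and they cover $[n]$ by fullness. Every member of $\mathcal A$ meets each of them exactly once. So $(\mathcal A,\mathcal B)$ lies in the standard pair with blocks $b^\circ$ and $b^*$, in which $\mathcal B$ is the slice family. This completes the proof of Theorem 2. ∎

**Remark.** We have not optimized the constant $0.99$, but it cannot be replaced by any number smaller than $5/6$. For $\ell=2$ and $n=5$, take
$$\mathcal A=\{12,\,135,\,145,\,235,\,245\},\qquad\mathcal B=\{125,\,1234\}.$$
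This pair is 2-cross-intersecting, with product $10=\frac56P_2(5)$. It is full, so a standard pair containing it would have no free points. All members of the transversal family would then have the same size. But both $\mathcal A$ and $\mathcal B$ contain sets of different sizes.
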